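\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[The Brouwer--Ivanov--Klin graphs and the star--triangle relation]{On the graphs of Brouwer, Ivanov, and Klin and the star--triangle relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ch.~Pech and M.~Pech proved that the Brouwer--Ivanov--Klin graphs are $(3,5)$-regular without being $2$-homogeneous, and that their Schurian closures are $3$-homogeneous. We give a short proof of all parts of their theorem, using only elementary linear algebra. The $\pm1$ adjacency matrices of these graphs are Hadamard matrices that satisfy the star--triangle relation, and we show that these two properties force $(3,5)$-regularity in any graph. The statements about symmetry follow from a parity invariant and an extension lemma for isometries.
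\end{abstract}
\maketitle

\section{Introduction}

In a strongly regular graph, the number of common neighbours of two vertices is determined by the subgraph that they induce. Stronger conditions arise when more vertices are fixed and larger extensions are counted. In this paper graphs are finite and simple, and an \emph{embedding} is an isomorphism onto an induced subgraph. The terminology is that of \cite{PP}.

\begin{definition}
A \emph{graph type} $\bbT=(\Delta,\iota,\Theta)$ of order $(k,l)$ consists of a graph $\Delta$ on $k$ vertices, a graph $\Theta$ on $l$ vertices, and an embedding $\iota\colon\Delta\to\Theta$. For an embedding $\kappa$ of $\Delta$ into a graph $\Gamma$, let $\#(\Gamma,\bbT,\kappa)$ count the embeddings $\hat\kappa\colon\Theta\to\Gamma$ with $\hat\kappa\circ\iota=\kappa$. We say that $\Gamma$ is \emph{$(s,t)$-regular} if this number is independent of $\kappa$ for every type of order $(k,l)$ with $k\le s$ and $l\le t$.
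\end{definition}

Thus $(2,t)$-regularity is the $t$-vertex condition of Hestenes and Higman \cite{HH}. Its usual source is symmetry.

\begin{definition}
A graph, or any relational structure, is \emph{$k$-homogeneous} if each isomorphism between induced substructures on at most $k$ points is the restriction of an automorphism.
\end{definition}

A $k$-homogeneous graph is $(k,t)$-regular for all $t\ge k$. The graphs $\Gamma^{(m)}$ considered here have much more regularity than their symmetry accounts for. This was established in several stages:
\begin{description}
\item[1989] Ivanov \cite{Iva89} finds a graph on $256$ vertices that is $(2,5)$-regular and not $2$-homogeneous. Brouwer, Ivanov, and Klin \cite{BIK} place it in the series $\Gamma^{(m)}$. Their results give the $(3,4)$-regularity of these graphs, as well as part~(4) of Theorem~\ref{main} below.
\item[1994] Ivanov \cite{Iva94} describes the associated coherent configuration and a second series $\widehat\Gamma^{(m)}$.
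\item[2000] Reichard \cite{Rei} obtains $(2,5)$-regularity for both series.
\item[2018] Ch.~Pech and M.~Pech \cite{PP} prove Theorem~\ref{main}, which includes the $(3,5)$-regularity of $\Gamma^{(m)}$.
\end{description}
A later survey is given in \cite[Section~3.3]{BIhK}.

The only earlier proof of Theorem~\ref{main} that we know is the one in \cite{PP}. It builds on the results of \cite{BIK} and uses a reduction theorem from \cite{Pec} to isolate four graph types. These are treated by means of a $3$-homogeneity statement, proved by matrix computations in eight cases, and of five equitable partitions, evaluated with the structure constants from \cite{Iva94}.

The proof below uses none of these results. Regularity comes from two character sums, independently of $3$-homogeneity. The three non-homogeneity statements come from a single invariant, and $3$-homogeneity is proved for all triples at once.

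The main tool is borrowed from knot theory. The two identities in Section~\ref{sec:reg} are the axioms of Jones \cite{Jon} for a spin model, specialized to matrices with entries $\pm1$. Jaeger related spin models to strongly regular graphs with strongly regular subconstituents \cite{Jae92}, and evaluated partition functions of plane graphs by star--triangle transformations \cite{Jae95}. Chan and Martin \cite{CM} apply that technique to counting homomorphisms. Constructions of spin models by sign changes and on squares of abelian groups appear in \cite{Nom,Jae96}, and no novelty is claimed for our matrix as a spin model. What we add is the observation that the sign matrix of $\Gamma^{(m)}$ satisfies these axioms, and that they yield $(3,5)$-regularity. Other debts are noted where they occur.

\section{Constructions and results}

Let $V=\F_2^m\times\F_2^m$. Its elements are written $v=(v_1,v_2)$, a dot denotes the standard inner product of $\F_2^m$, and $e_1,\dots,e_m$ is the standard basis of $\F_2^m$. Put
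\[
q(v)=v_1\cdot v_2,\qquad [u,v]=q(u+v)+q(u)+q(v)=u_1\cdot v_2+u_2\cdot v_1 .
\]
Then $Q=\{v\mid q(v)=0\}$ is the hyperbolic quadric, and $S=\{v\mid v_2=0\}$ is a maximal singular subspace. The form $[\,,]$ is non-degenerate, and $S^\perp=S$.

\begin{construction}[\cite{BIK}, in the coordinates of \cite{PP}]
The graph $\Gamma^{(m)}$ has vertex set $V$, with $u$ adjacent to $v$ when $u+v\in Q\setminus S$.
\end{construction}

Define $h\colon\F_2^m\to\F_2$ by $h(0)=0$ and $h(y)=1$ for $y\ne0$, and put
\[
f(v)=q(v)+h(v_2).
\]
This is the indicator function of $Q\setminus S$. So $u$ and $v$ are adjacent precisely when $f(u+v)=1$.

Translations are automorphisms, so we may take the subconstituents at the vertex $0$. The first, $\Gamma_1^{(m)}$, is induced on the set $Q\setminus S$ of neighbours of $0$. The second, $\Gamma_2^{(m)}$, is induced on the set $(S\setminus\{0\})\cup(V\setminus Q)$ of the remaining non-zero vertices. Finally, let $\varrho_1,\varrho_2,\varrho_3,\varrho_4$ consist of the pairs $(u,v)$ for which $u+v$ lies in
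\[
\{0\},\qquad S\setminus\{0\},\qquad Q\setminus S,\qquad V\setminus Q,
\]
respectively, and let $\cC^{(m)}=(V;\varrho_1,\varrho_2,\varrho_3,\varrho_4)$.

\begin{theorem}[Pech and Pech \cite{PP}]\label{main}
For every $m\ge4$ the following hold.
\begin{enumerate}
\item $\Gamma^{(m)}$ is not $2$-homogeneous, and $\Aut(\Gamma^{(m)})$ has the orbitals $\varrho_1,\dots,\varrho_4$.
\item $\cC^{(m)}$ is $3$-homogeneous.
\item $\Gamma^{(m)}$ is $(3,5)$-regular.
\item $\Gamma_1^{(m)}$ is $(2,4)$-regular and is not $2$-homogeneous.
\item $\Gamma_2^{(m)}$ is $(2,4)$-regular and is not $1$-homogeneous.
\end{enumerate}
\end{theorem}

The negative statements are proved in Section~\ref{sec:sym}. Section~\ref{sec:schur} treats the orbitals and part~(2). All regularity statements are proved in Section~\ref{sec:reg}, which can be read first.

\section{Symmetries of the graphs $\Gamma^{(m)}$}\label{sec:sym}

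Fix $i\in\{1,2\}$ and let $X$ be the vertex set of $\Gamma_i^{(m)}$. We call $X_y=\{x\in X\mid x_2=y\}$ the \emph{fibre} over $y\in\F_2^m$. For $y\neq0$ it consists of the $2^{m-1}$ vectors $(x_1,y)$ with $x_1\cdot y=i-1$. The fibre $X_0$ is empty if $i=1$, and is $S\setminus\{0\}$ if $i=2$. In particular, $q$ is constant on each fibre.

We recover the fibres from the graph by looking for four rows of its adjacency matrix that sum to zero modulo $2$. Quadruples of rows are used in a similar way to distinguish Hadamard matrices \cite{CMW}.

\begin{lemma}\label{fibres}
If $m\ge4$, then every automorphism of $\Gamma_i^{(m)}$ permutes the non-empty fibres.
\end{lemma}
\begin{proof}
Call $(a,b,c,d)\in X^4$ \emph{even} if
\[
f(x+a)+f(x+b)+f(x+c)+f(x+d)=0\qquad\text{for all }x\in X.
\]
For distinct $a,b\in X$, let $N(a,b)$ be the number of $c\in X$ such that $(a,b,c,d)$ is even for some $d\in X$. This number is defined in terms of adjacency within $X$, so automorphisms of $\Gamma_i^{(m)}$ preserve it. Hence it suffices to show that $a_2=b_2$ if and only if $N(a,b)>2^{m+1}$.

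Put $t=a+b+c+d$ and $\gamma=q(a)+q(b)+q(c)+q(d)$. Let $r(y)\in\F_2$ be the parity of the number of occurrences of $y$ in the list $a_2,b_2,c_2,d_2$. When we expand $f$, the four terms involving $h$ add up to $r(x_2)$. So the quadruple is even if and only if
\begin{equation}\label{even}
x_1\cdot t_2+x_2\cdot t_1+\gamma=r(x_2)\qquad\text{for all }x\in X.
\end{equation}

Suppose that $a_2=b_2$. Take any $c\in X$ with $c_2\ne0$ and $(a_1+b_1)\cdot c_2=0$. Then $d=a+b+c$ lies in the same fibre as $c$. Thus $t$, $\gamma$ and $r$ all vanish, and \eqref{even} holds. Therefore
\[
N(a,b)\ge(2^{m-1}-1)\,2^{m-1}>2^{m+1}.
\]

Suppose now that $a_2\ne b_2$ and that $(a,b,c,d)$ is even. If $t_2\neq0$, choose $y\notin\{0,t_2\}$. Since $y$ and $t_2$ are linearly independent, $x_1\cdot t_2$ takes both values on $X_y$, contrary to \eqref{even}. So $t_2=0$, and the affine function $y\mapsto y\cdot t_1+\gamma$ agrees with $r$ at every $y\neq0$. It therefore takes the value $1$ at most five times. A non-zero affine function takes this value at least $2^{m-1}\ge8$ times, so $r(y)=0$ for all $y\ne0$. As the list has even length, $r(0)=0$ too. Hence $\{c_2,d_2\}=\{a_2,b_2\}$. This confines $c$ to two fibres, and so $N(a,b)\le2^{m+1}$.
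\end{proof}

\begin{proposition}\label{nonhom}
Let $m\ge4$. Then $\Gamma_2^{(m)}$ is not $1$-homogeneous, and neither $\Gamma^{(m)}$ nor $\Gamma_1^{(m)}$ is $2$-homogeneous.
\end{proposition}
\begin{proof}
The graph $\Gamma_2^{(m)}$ has fibres of the two different sizes $2^m-1$ and $2^{m-1}$. By Lemma~\ref{fibres} it is not vertex transitive. Consequently the stabilizer of $0$ in $\Aut(\Gamma^{(m)})$ is not transitive on the vertices of $\Gamma_2^{(m)}$, so $\Gamma^{(m)}$ is not $2$-homogeneous.

In $\Gamma_1^{(m)}$ the vertex $(0,e_1)$ has the non-neighbour $(e_2,e_1)$ in its own fibre and the non-neighbour $(e_1,e_2)$ in another fibre. By Lemma~\ref{fibres}, these two non-adjacent pairs lie in different orbits.
\end{proof}

\section{The Schurian closure of $\Gamma^{(m)}$}\label{sec:schur}

The orbitals of the automorphism group of a graph, that is, its orbits on ordered pairs of vertices, form a relational structure called the \emph{Schurian closure} of the graph.

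\begin{proposition}\label{closure}
The structure $\cC^{(m)}$ is $3$-homogeneous. For $m\ge4$ it is the Schurian closure of $\Gamma^{(m)}$.
\end{proposition}

For the proof we need a variant of Witt's extension theorem that keeps track of $S$. Call a linear bijection $\varphi\colon U\to U'$ between subspaces of $V$ \emph{admissible} if it preserves $q$ and maps $U\cap S$ onto $U'\cap S$. Such a map also preserves $[\,,]$.

\begin{lemma}\label{witt}
Every admissible map extends to an admissible map $V\to V$.
\end{lemma}
\begin{proof}
It is enough to extend an admissible $\varphi\colon U\to U'$ with $U\neq V$ by one dimension. Put $P=S$ if $S\not\subseteq U$, and $P=V$ otherwise. Choose $p\in P\setminus U$. Define linear maps $\pi,\pi'$ from $P$ to the dual space of $U$ by
\[
\pi(z)(u)=[z,u],\qquad \pi'(z)(u)=[z,\varphi(u)].
\]
Their images are the annihilators of $U\cap P^\perp$ and of $\varphi^{-1}(U'\cap P^\perp)$. These coincide, because $P^\perp$ is $S$ or $\{0\}$. Hence the sets
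\[
L=\{z\in P\mid\pi(z)=\pi(p)\},\qquad L'=\{z\in P\mid\pi'(z)=\pi(p)\}
\]
have the same size. Moreover, $\varphi$ maps $L\cap U$ onto $L'\cap U'$. Since $p\in L\setminus U$, there is some $p'\in L'\setminus U'$.

We can arrange that $q(p')=q(p)$. If $P=S$, both values are $0$. If $P=V$, then $S\subseteq U$, so $S\subseteq U'$ by dimension, and thus $U'^\perp\subseteq S\subseteq U'$. As $p'\notin U'$, there is $s\in U'^\perp$ with $[p',s]=1$. Then $p'+s\in L'\setminus U'$ and $q(p'+s)=q(p')+1$, so one of $p'$ and $p'+s$ has the required value.

Extend $\varphi$ linearly by $p\mapsto p'$. For $u\in U$ we get
\[
q(\varphi(u)+p')=q(u)+q(p)+[p,u]=q(u+p).
\]
If $P=S$, then each of $u+p$ and $\varphi(u)+p'$ lies in $S$ exactly when $u$ does. If $P=V$, then neither lies in $S$. So the extension is admissible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{closure}]
Translations and admissible maps $V\to V$ are automorphisms of $\cC^{(m)}$. Let $\varphi\colon A\to A'$ be an isomorphism of substructures with $1\le|A|\le3$. After composing with translations, we may assume that $0\in A$ and $\varphi(0)=0$. Over $\F_2$, a set of at most two non-zero vectors is linearly independent. So $\varphi$ extends to a linear bijection between the spans of $A$ and $A'$. Every vector in the span of $A$ has the form $u+v$ with $u,v\in A$, and the relation containing $(u,v)$ determines whether it lies in $Q$ and whether it lies in $S$. Hence the linear extension is admissible, and Lemma~\ref{witt} extends it to an automorphism.

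Since $\varrho_3$ is the adjacency relation, $\Aut(\cC^{(m)})\le\Aut(\Gamma^{(m)})$. So each $\varrho_j$ is contained in an orbital of $\Aut(\Gamma^{(m)})$. The invariant relations $\varrho_1$ and $\varrho_3$ are therefore orbitals. If $\varrho_2\cup\varrho_4$ were a single orbital, then $\Gamma^{(m)}$ would be $2$-homogeneous. Proposition~\ref{nonhom} excludes this for $m\ge4$.
\end{proof}

\section{$(3,5)$-regularity of the graphs $\Gamma^{(m)}$}\label{sec:reg}

The \emph{sign matrix} $W$ of a graph on $n$ vertices has $W_{uv}=-1$ if $u$ and $v$ are adjacent, and $W_{uv}=1$ otherwise. In particular $W_{uu}=1$. Consider the identities
\begin{align}
\sum_x W_{xa}W_{xb}&=n\,\delta_{ab},\label{had}\\
\sum_x W_{xa}W_{xb}W_{xc}&=D\,W_{ab}W_{ac}W_{bc}.\label{st}
\end{align}
Here $D$ is a non-zero constant, $\delta$ is the Kronecker symbol, the sums run over all vertices, and $a,b,c$ are arbitrary vertices, not necessarily distinct. The first identity says that $W$ is a Hadamard matrix. The second is the \emph{star--triangle relation}. For $a=b=c$ it gives
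\begin{equation}\label{row}
\sum_xW_{xa}=D.
\end{equation}

In our case \eqref{had} is classical, since $f$ is a bent function of Maiorana--McFarland type \cite{McF}. We include its verification.

\begin{lemma}\label{spin}
The sign matrix of $\Gamma^{(m)}$ satisfies \eqref{had} and \eqref{st}, with $D=2^m$.
\end{lemma}
\begin{proof}
We have $W_{uv}=(-1)^{f(u+v)}$. Recall that $\sum_{w\in\F_2^m}(-1)^{w\cdot y}$ is $2^m$ for $y=0$ and is $0$ otherwise.

In \eqref{had} we may translate so that $b=0$. The exponent of $-1$ in the summand is then
\[
f(x)+f(x+a)=x_1\cdot a_2+x_2\cdot a_1+q(a)+h(x_2)+h(x_2+a_2).
\]
If $a_2\ne0$, the sum over $x_1$ vanishes. If $a_2=0$ and $a_1\neq0$, the terms involving $h$ cancel and the sum over $x_2$ vanishes. If $a=0$, every summand is $1$.

In \eqref{st} we may assume that $c=0$. Substitute $x=z+a+b$, and let $u$ run through the list $a,b,a+b$. The three terms $[z,u]$ add up to $0$, so the exponent is
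\begin{equation}\label{exponent}
\sum_u f(z+u)=q(z)+\sum_u\bigl(q(u)+h(z_2+u_2)\bigr).
\end{equation}
On the right, only $q(z)=z_1\cdot z_2$ involves $z_1$. Summation over $z_1$ therefore leaves only the terms with $z_2=0$, and these contribute $2^m(-1)^{f(a)+f(b)+f(a+b)}$, as required.
\end{proof}

The next proof reduces all counts to one sum, in which each new vertex is joined to all other vertices. The idea of such a reduction goes back to Sims' criterion for the $4$-vertex condition (see \cite{HH}) and its extensions in \cite{Rei,Pec}. Working with signs lets us evaluate the remaining sum at once.

\begin{proposition}\label{criterion}
A graph $\Gamma$ whose sign matrix satisfies \eqref{had} and \eqref{st} is $(3,5)$-regular.
\end{proposition}
\begin{proof}
The \emph{pattern} of a tuple of vertices records, for each pair of positions, whether the two entries are equal, adjacent, or distinct and non-adjacent. Call a real function of several vertex variables \emph{uniform} if it depends only on their pattern. Uniformity is preserved by products, by linear combinations, and by substituting one variable for another. The three possibilities for a pair $u,v$ have the indicator functions
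\[
\delta_{uv},\qquad \tfrac12(1-W_{uv}),\qquad \tfrac12(1+W_{uv})-\delta_{uv}.
\]
Hence the uniform functions are exactly the linear combinations of \emph{monomials}, meaning products that contain one factor $1$, $\delta_{uv}$ or $W_{uv}$ for each pair of variables $u,v$.

\smallskip
\emph{Step 1. If $F$ is a uniform function of $x$ and at most three other variables, then $\sum_xF$ is uniform.}

We may assume that $F$ is a monomial. If it contains a factor $\delta_{xa}$, the summation just substitutes $a$ for $x$. Otherwise we take the factors not involving $x$ out of the sum. What remains to be summed is a product of zero, one, two or three factors $W_{xa}$. Its sum is $n$, or is given by \eqref{row}, \eqref{had} or \eqref{st}. In each case it is uniform.

\smallskip
\emph{Step 2. If $F(a,b,c,x,y)$ is uniform, then so is $\sum_{x,y}F$.}

Again let $F$ be a monomial. The factors within $\{a,b,c\}$ can be taken out of the sum, which leaves seven factors. Suppose that one of these is $\delta$ or $1$. By symmetry, we may assume that it belongs to a pair containing $y$. If it is $\delta$, summation over $y$ is a substitution. If it is $1$, Step~1 applies to the product of the other three factors containing $y$. Either way $\sum_yF$ is a uniform function of $a,b,c,x$, and Step~1 deals with the sum over $x$.

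There remains the case in which all seven factors are entries of $W$. Apply \eqref{st} from right to left to the triangle $a,x,y$. The sums over $x$ and $y$ then separate, and they are equal:
\begin{align*}
\sum_{x,y}(W_{ax}W_{ay}W_{xy})\,W_{xb}W_{xc}\,W_{yb}W_{yc}
&=\frac1D\sum_{x,y,z}(W_{za}W_{zx}W_{zy})\,W_{xb}W_{xc}\,W_{yb}W_{yc}\\
&=\frac1D\sum_zW_{za}\Bigl(\sum_xW_{xz}W_{xb}W_{xc}\Bigr)^2=D^2.
\end{align*}
In the last equality, the inner sum is $\pm D$ by \eqref{st}, and $\sum_zW_{za}=D$ by \eqref{row}. The result is constant, hence uniform.

\smallskip
Now let $\bbT=(\Delta,\iota,\Theta)$ have order $(k,l)$ with $k\le3$ and $l\le5$. Take one variable for each vertex of $\Theta$. Let $F$ be $1$ on the tuples that are embeddings of $\Theta$, and $0$ on all others. Then $F$ is uniform, and $\#(\Gamma,\bbT,\kappa)$ is obtained by summing $F$ over the $l-k$ variables outside $\iota(\Delta)$ and evaluating at $\kappa$. If $l=5$, we first sum over two of these variables by Step~2. All remaining summations are covered by Step~1. So the result depends only on the pattern of $\kappa$, and this pattern is the same for all embeddings of $\Delta$.
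\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{nonhom} and~\ref{closure} give (1), (2), and the negative statements in (4) and (5). Lemma~\ref{spin} and Proposition~\ref{criterion} give (3).

Finally, take a type $(\Delta,\iota,\Theta)$ of order $(k,l)$ with $k\le2$ and $l\le4$, and let $i\in\{1,2\}$. Add a new vertex $o$ to both $\Delta$ and $\Theta$, joined to all other vertices if $i=1$ and to none if $i=2$. Embeddings of the old graphs into $\Gamma_i^{(m)}$ correspond bijectively to embeddings of the new graphs into $\Gamma^{(m)}$ with $o\mapsto0$, and this correspondence respects extension. The new type has order $(k+1,l+1)$, so (3) shows that $\Gamma_i^{(m)}$ is $(2,4)$-regular.
\end{proof}

\section{Outlook}

The proof of Lemma~\ref{spin} does not use the particular values of $h$. Thus every function $h\colon\F_2^m\to\F_2$ with $h(0)=0$ defines a $(3,5)$-regular graph in the same way.

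The argument also reaches Ivanov's second series $\widehat\Gamma^{(m)}$, whose $(3,5)$-regularity was announced without proof in \cite{PP} (see also \cite[Section~3.3]{BIhK}). Let $\widehat Q$ be the quadric of the elliptic form $\widehat q(v)=q(v)+e_m\cdot(v_1+v_2)$, whose bilinear form is again $[\,,]$. A maximal singular subspace is $\widehat S=\{v\in S\mid e_m\cdot v_1=0\}$. We have $\widehat S^\perp=\{v\mid v_2\in\{0,e_m\}\}$ and $\widehat Q\cap\widehat S^\perp=\widehat S$. In the complement of $\widehat\Gamma^{(m)}$, two vectors are adjacent when their sum lies in $(\widehat Q\cup\widehat S^\perp)\setminus\widehat S$. This set has the indicator function $\widehat q(v)+\widehat h(v_2)$, where $\widehat h$ is $0$ on $\{0,e_m\}$ and $1$ elsewhere.

With $\widehat q,\widehat h$ in place of $q,h$, the proof of \eqref{had} and the formula \eqref{exponent} remain valid. Summation over $z_1$ now leaves the terms with $z_2=e_m$. For these, $\widehat q(z)=1$ and $\widehat h(z_2+u_2)=\widehat h(u_2)$, so \eqref{st} holds with $D=-2^m$. By Proposition~\ref{criterion} the complement of $\widehat\Gamma^{(m)}$ is $(3,5)$-regular, and hence so is $\widehat\Gamma^{(m)}$.

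\begin{thebibliography}{99}

\bibitem{BIhK} A.~E.~Brouwer, F.~Ihringer, W.~M.~Kantor, \emph{Strongly regular graphs satisfying the 4-vertex condition}, arXiv:2107.00076.

\bibitem{BIK} A.~E.~Brouwer, A.~V.~Ivanov, M.~H.~Klin, \emph{Some new strongly regular graphs}, Combinatorica 9 (1989), 339--344.

\bibitem{CM} A.~Chan, W.~J.~Martin, \emph{Quantum isomorphism of graphs from association schemes}, arXiv:2209.04581.

\bibitem{CMW} J.~Cooper, J.~Milas, W.~D.~Wallis, \emph{Hadamard equivalence}, in: Combinatorial Mathematics, Lecture Notes in Math.~686, Springer, 1978, 126--135.

\bibitem{HH} M.~D.~Hestenes, D.~G.~Higman, \emph{Rank 3 groups and strongly regular graphs}, SIAM--AMS Proc. 4 (1971), 141--160.

\bibitem{Iva89} A.~V.~Ivanov, \emph{Non rank 3 strongly regular graphs with the 5-vertex condition}, Combinatorica 9 (1989), 255--260.

\bibitem{Iva94} A.~V.~Ivanov, \emph{Two families of strongly regular graphs with the 4-vertex condition}, Discrete Math. 127 (1994), 221--242.

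\bibitem{Jae92} F.~Jaeger, \emph{Strongly regular graphs and spin models for the Kauffman polynomial}, Geom. Dedicata 44 (1992), 23--52.

\bibitem{Jae95} F.~Jaeger, \emph{On spin models, triply regular association schemes, and duality}, J. Algebraic Combin. 4 (1995), 103--144.

\bibitem{Jae96} F.~Jaeger, \emph{New constructions of models for link invariants}, Pacific J. Math. 176 (1996), no.~1.

\bibitem{Jon} V.~F.~R.~Jones, \emph{On knot invariants related to some statistical mechanical models}, Pacific J. Math. 137 (1989), 311--334.

\bibitem{McF} R.~L.~McFarland, \emph{A family of difference sets in non-cyclic groups}, J. Combin. Theory Ser.~A 15 (1973), 1--10.

\bibitem{Nom} K.~Nomura, \emph{Twisted extensions of spin models}, J. Algebraic Combin. 4 (1995), 173--182.

\bibitem{Pec} Ch.~Pech, \emph{On highly regular strongly regular graphs}, arXiv:1404.7716.

\bibitem{PP} Ch.~Pech, M.~Pech, \emph{On a family of highly regular graphs by Brouwer, Ivanov, and Klin}, Discrete Math. 342 (2019), 1361--1377; arXiv:1807.10525.

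\bibitem{Rei} S.~Reichard, \emph{A criterion for the $t$-vertex condition of graphs}, J. Combin. Theory Ser.~A 90 (2000), 304--314.

\end{thebibliography}

\end{document}
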